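\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\qedsymbol}{$\Diamond$}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eL}{\overleftarrow{e}}
\newcommand{\eR}{\overrightarrow{e}}
\newcommand{\leftComplex}[1]{\langle\!\langle\,#1\,]\!]}
\newcommand{\rightComplex}[1]{[\![\,#1\,\rangle\!\rangle}
\newcommand{\complex}[1]{\langle\!\langle\,#1\,\rangle\!\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}

\title[Roberts' type $A$ structure]{A short proof of invariance and pairing for Roberts' type $A$ structure}
\author{Claude}
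\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Roberts assigns to a tangle diagram a differential module whose $A_\infty$ homotopy type is a tangle invariant, and which pairs with his type $D$ structure to give the Khovanov complex. We give a short proof of these results, over $\Z$ and with the bigrading. Half of the generators of his algebra act by identity maps, and the other half act by matrix entries of the ordinary Khovanov differential. The module axioms are then read off from $\partial^2=0$. Each Reidemeister move is realized by passing to submodules and quotients, so no higher action or higher morphism has to be computed.
\end{abstract}
\maketitle

\section{Introduction}

\noindent In \cite{typeD} and \cite{typeA}, L.~Roberts reconstructs the Khovanov complex of a link diagram from the two pieces into which the $y$-axis cuts it. The $2n$ points on the axis determine a differential bigraded algebra $\B\Gamma_n$. The left piece $T_1$, called an inside tangle, determines a type $A$ structure $\leftComplex{T_1}$ over this algebra. The right piece $T_2$, called an outside tangle, determines a type $D$ structure $\rightComplex{T_2}$. We reprove the invariance theorem of \cite{typeA}, which is the second statement below, along with the three results that accompany it.
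\begin{enumerate}
\item $\leftComplex{T_1}$ is a differential bigraded right module (Proposition \ref{prop:module}).
\item Its isomorphism type does not depend on the order of the crossings, and its $A_\infty$ homotopy type depends only on the oriented tangle (Theorem \ref{thm:main}).
\item $\leftComplex{T_1}\boxtimes\rightComplex{T_2}$ is isomorphic to the Khovanov complex of $T_1\cup T_2$ (Proposition \ref{prop:pairing}).
\item Replacing the factors by homotopy equivalent ones preserves the homotopy type of this complex (Corollary \ref{cor:pairing}).
\end{enumerate}

The algebra is generated by the vertices and the ``left'' and ``right'' edges of a quiver. As a group, $\leftComplex{T}$ is the sum of the Khovanov complexes of all the planar closures of $T$, so it carries Khovanov's differential $\partial$. We work with $\partial$ throughout. When it is written as a matrix indexed by the vertices, its diagonal is the module differential and its other entries are the actions of the left edges. The right edges act by identity maps. It follows that a subcomplex for $\partial$ which respects the vertices and the right edges is automatically a submodule. The familiar acyclic subcomplexes for the first two Reidemeister moves are of this kind, and for the third move one can choose subcomplexes of this kind. This proves somewhat more than (2): the modules of two diagrams of a tangle are joined by a chain of \emph{strict} quasi-isomorphisms.

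Roberts verifies (1) relation by relation, following pairs of crossings. For (2) he transfers the $A_\infty$ structure along cancellations, which requires control of the higher actions, and he refers to the parallel argument in \cite{typeD}. The closest later work is A.~Manion's \cite{Man}, which reproves invariance and pairing from Khovanov's complexes over the arc algebra \cite{Khta}. Manion presents the right half of $\B\Gamma_n$ using a lemma on noncrossing partitions, forms its quadratic dual, obtains $\B\Gamma_n$ as a quotient of a product of the two, and constructs $A_\infty$ morphisms with nonzero higher terms. The idea that the left relations express $\partial^2=0$ is contained in his duality. We use that idea directly and need none of these constructions. His further results, on the algebra and on type $D$ invariance, are not reproved here.

Proving invariance with acyclic subcomplexes and quotients goes back to M.~Khovanov \cite{Khov} and D.~Bar-Natan \cite{Bar1}, and R.~Lipshitz and S.~Sarkar \cite{LS} use the method to carry additional structure through the moves. Reducing both sides of the third move to a single complex is as in \cite{Bar3}. Our contribution is to arrange these steps so that they respect Roberts' action exactly. The appendix proves two standard facts about $A_\infty$ modules, in the spirit of \cite{Kel} and \cite{LOT}, with the signs needed here.

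\medskip
\noindent{\bf Example:} For $n=1$ the quiver has two vertices, joined by one left edge and one right edge. Here $\leftComplex{T}=Q\oplus Q$, where $(Q,d)$ is the reduced Khovanov complex of the closure of $T$, and
$$\partial=\begin{pmatrix} d&0\\ X&d\end{pmatrix}.$$
The left edge acts by $X$ and the right edge by the identity of $Q$. The Leibniz rule for the left edge is $dX+Xd=0$, which is an entry of $\partial^2=0$.

\medskip
\noindent{\em Conventions:} The first entry of a bigrading is homological, and is written $|\xi|$. Morphisms and homotopies preserve the second, quantum, entry. As in \cite{typeA}, signs are taken from the right: $(f\otimes g)(\xi\otimes y)=(-1)^{|f||y|}f\xi\otimes gy$. We assume Reidemeister's theorem, and that Khovanov's differential squares to zero and has bidegree $(1,0)$. From \cite{typeD} we take the objects which occur in the statements: the differential algebra $\B\Gamma_n$ and the type $D$ structure $\rightComplex{T_2}$. No result of \cite{typeA} or \cite{Man} is used.

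\section{Cleaved links and their algebra}\label{sec:algebra}

\subsection{The quiver}
Let $V=\Z[x]/(x^2)$, and identify the decorations $+$ and $-$ with $1$ and $x$. Khovanov's maps for merging and dividing circles are
\begin{equation}\label{eq:frob}
\mathsf m(z\otimes 1)=z,\qquad \mathsf m(z\otimes x)=xz,\qquad \Delta(z)=z\otimes x+xz\otimes 1 .
\end{equation}

Fix $2n$ points on the $y$-axis. The letters $a$ and $b$ denote planar matchings of these points in the left and right half-planes, up to isotopy. A \emph{bridge} $\gamma$ of a matching is an embedded path in its half-plane which joins two different arcs and is otherwise disjoint from the matching. The complementary regions are discs, so a bridge is determined up to isotopy by its two arcs. Surgery on $\gamma$ gives a new matching, with a dual bridge $\gamma^\dagger$ which undoes the surgery.

\begin{defn}
The vertices of $\Gamma_n$ are the triples $u=(a,b,\sigma)$, where $\sigma$ decorates each circle of $a\cup b$ with $+$ or $-$. The following edges leave $u$.
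\begin{enumerate}
\item For a bridge $\gamma$ of $a$ or $b$, perform the surgery and apply $\mathsf m$ or $\Delta$ to $\sigma$. There is a \emph{bridge edge} $e_\gamma$ from $u$ to each term of the result. It is a left edge $\eL_\gamma$ or a right edge $\eR_\gamma$, according to the half-plane of $\gamma$.
\item For a circle $C$ with $\sigma(C)=+$, there are a left and a right \emph{decoration edge}, $\eL_C$ and $\eR_C$. Both end at the vertex obtained by changing $\sigma(C)$ to $-$.
\end{enumerate}
\end{defn}

Let $\iota(u)$ be the number of $+$ circles minus the number of $-$ circles. A bridge edge lowers $\iota$ by $1$, and a decoration edge lowers it by $2$. In particular, paths have length at most $2n$. An edge lowering $\iota$ by $k$ has bidegree $(1,k/2)$ if it is a left edge and $(0,-k/2)$ if it is a right edge. Since the matchings before and after a surgery determine the bridge, \emph{there is at most one left edge from one vertex to another}.

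\subsection{The relations}
The algebra $\B=\B\Gamma_n$ is the path algebra of $\Gamma_n$ over $\Z$ modulo the relations below, which are those of \cite[Section 2]{typeA} regrouped. Paths are read from left to right. A formula is imposed for every choice of decorations which makes its terms paths with the same source and the same target. When $C,C_1,C_2$ occur together, $\gamma$ merges $C_1$ and $C_2$ into $C$ in the first formula, and divides $C$ into $C_1$ and $C_2$ in the second.

These are the relations containing a right edge.
\begin{enumerate}
\item[(R1)] A right edge commutes with another edge in three cases: they are decoration edges of different circles; they belong to a bridge and to a circle not touching it; they belong to disjoint bridges on four different arcs.
\item[(R2)] $\eR_\gamma\eR_{\gamma'}=\eR_\eta\eR_{\eta'}$ for $\gamma\neq\eta$, and $\eR_\gamma\eR_{\gamma^\dagger}=\eR_C$.
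\item[(R3)] $\eR_{C_i}e_\gamma=e_\gamma\eR_C$ and $\eR_Ce_\gamma=e_\gamma\eR_{C_i}$, for $i=1,2$ and $\gamma$ on either side.
\item[(R4)] $\eL_{C_1}\eR_\gamma+\eL_{C_2}\eR_\gamma=\eR_\gamma\eL_C$ and $\eL_C\eR_\gamma=\eR_\gamma\eL_{C_1}+\eR_\gamma\eL_{C_2}$.
\end{enumerate}
In the remaining relations all edges are left edges, and we omit the arrows.
\begin{enumerate}
\item[(L1)] $e_Ce_{C'}+e_{C'}e_C=0$ for $C\ne C'$, and $e_Ce_\gamma+e_\gamma e_C=0$ if $\gamma$ does not touch $C$.
\item[(L2)] $e_{C_1}e_\gamma+e_{C_2}e_\gamma+e_\gamma e_C=0$ and $e_Ce_\gamma+e_\gamma e_{C_1}+e_\gamma e_{C_2}=0$.
\item[(L3)] The following, in which the second bridge of a term is never dual to the first:
\begin{enumerate}
\item[(a)] $e_\gamma e_\eta+e_\eta e_\gamma=0$, if $\gamma$ and $\eta$ are disjoint and lie on four different arcs;
\item[(b)] $e_\gamma e_{\gamma'}+e_\eta e_{\eta'}=0$, if $\gamma$ and $\eta$ leave a common arc on opposite sides;
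\item[(c)] $e_\gamma e_{\gamma'}+e_\eta e_{\eta'}+e_\zeta e_{\zeta'}=0$, if $\gamma,\eta,\zeta$ join in pairs three arcs of one region, where $\gamma'$ is the common image of $\eta$ and $\zeta$ after surgery on $\gamma$, and similarly for $\eta'$ and $\zeta'$;
\item[(d)] $e_\gamma e_{\gamma'}=0$, if $\gamma'$ cannot be isotoped off $\gamma^\dagger$.
\end{enumerate}
\end{enumerate}

\noindent{\bf Note:} The arXiv text of \cite{typeA} prints the second formula of (R4) with opposite signs on the $C_1$ and $C_2$ terms. We treat this as a misprint. The two circles play symmetric roles, and the printed expression would act on Roberts' module by the operator $2X_{C_1}$ of Section \ref{sec:states}, which need not vanish.

\medskip
Write $I_u$ for the idempotent at $u$, and $\II$ for the span of the $I_u$. The differential of $\B$ satisfies $d_\Gamma(pp')=(-1)^{|p'|}d_\Gamma(p)p'+p\,d_\Gamma(p')$. It vanishes on right edges, and on a left edge $e\colon u\to w$ it is
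\begin{equation}\label{eq:dGamma}
d_\Gamma(e)=-\Sigma_{uw},
\end{equation}
where, for any two vertices, $\Sigma_{uw}$ denotes the sum of all paths of two left edges from $u$ to $w$. For a bridge edge this sum is empty, by the values of $\iota$. For $\eL_C$ it is Roberts' sum of paths $\eL_\gamma\eL_{\gamma^\dagger}$.

For left matchings $a\neq a''$, call a matching $a'$ a \emph{route} from $a$ to $a''$ if it is one surgery away from each.

\begin{lemma}\label{lem:routes}
Each relation in {\rm(L1)} and {\rm(L2)} has the form $\Sigma_{uw}=0$. Each relation in {\rm(L3)} has exactly one term for each route between its initial and final left matchings.
\end{lemma}

\begin{proof}
In (L1) and (L2), $\iota$ drops by $4$ or $3$. If it drops by $4$, a path of two left edges must change the decorations of $C$ and $C'$, in either order. If it drops by $3$, the path consists of a decoration edge and a bridge edge, and the bridge must be $\gamma$. If a circle away from $\gamma$ changes sign, the decoration edge belongs to that circle and comes first or second. Otherwise it belongs to one of $C,C_1,C_2$. These are the listed terms.

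Every arc of a matching joins an odd-numbered point to an even-numbered one, and a surgery exchanges the even endpoints of two arcs. A route therefore factors a fixed nontrivial permutation into two transpositions, and it is determined by the first. If the permutation consists of two disjoint transpositions there are two candidates for the first, and if it is a $3$-cycle there are three. In (a) and (c) all candidates occur. In (b) the remaining candidate needs a bridge between the two unshared arcs, but the shared arc separates them. In (d), $\gamma'$ and $\gamma^\dagger$ are crossing chords of one region and lie on four different arcs. The remaining candidate needs a bridge of $a$ between the two arcs of $\gamma'$. These are separated in $a$, because $\gamma'$ crosses exactly once each of the two arcs joined by $\gamma$.
\end{proof}

\section{Tangles and their states}\label{sec:states}

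\noindent Let $T$ be an oriented tangle diagram in the left half-plane, ending on the $2n$ points, with ordered crossings. A resolution $\rho$ assigns $0$ or $1$ to each crossing, and $h(\rho)$ is the number of $1$'s. The smoothed diagram consists of a matching and some \emph{free} circles.

\begin{defn}
$Q_a$ is the free abelian group on the pairs $(\rho,s)$, where $\rho$ is a resolution with matching $a$ and $s$ decorates its free circles. We set
$$\leftComplex{T}=\bigoplus_u M_u,\qquad\text{where } M_u=Q_a\text{ for }u=(a,b,\sigma).$$
If $T$ has $n_+$ positive and $n_-$ negative crossings, and $q(s)$ is the sum of the signs in $s$, the generator $(\rho,s)$ of $M_u$ has bidegree
\begin{equation}\label{eq:grading}
\big(h(\rho)-n_-,\ h(\rho)+q(s)+\tfrac12\iota(u)+n_+-2n_-\big).
\end{equation}
\end{defn}

These generators, the \emph{states}, are the Khovanov generators of all the closed diagrams $T\cup b$. Let $\partial$ be the sum of the Khovanov differentials of these diagrams. The change of a crossing $c$ from $0$ to $1$ carries the sign $(-1)^{\sum_{c'>c}\rho(c')}$.

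We now define operators $d$ and $X_\alpha$ on $Q_a$, for $\alpha$ an arc of $a$, and $S_{aa'}\colon Q_a\to Q_{a'}$. Each is a sum over changes of one crossing from $0$ to $1$, with the sign just given. Decorations that are not mentioned stay the same.
\begin{enumerate}
\item A change involving only free circles contributes $\mathsf m$ or $\Delta$ to $d$.
\item A change merging a free circle $O$ into the arc $\alpha$ contributes to $d$ if $s(O)=+$, and to $X_\alpha$ if $s(O)=-$.
\item A change splitting a free circle $O$ off $\alpha$ contributes to $d$ with $O$ decorated $-$, and to $X_\alpha$ with $O$ decorated $+$.
\item A change involving two different arcs, and turning $a$ into $a'$, contributes to $S_{aa'}$.
\end{enumerate}
None of these operators depends on $b$ or $\sigma$. For a circle $C$ of $a\cup b$, put $X_C=\sum_{\alpha\subset C}X_\alpha$.

\section{The type $A$ structure}\label{sec:module}

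\begin{defn}
The differential of $\leftComplex{T}$ is $d$, and $I_u$ acts as the projection to $M_u$. An edge $u\to v$ acts by the following map $M_u\to M_v$. A right edge acts by the identity of $Q_a$, the edge $\eL_C$ acts by $X_C$, and a left bridge edge changing $a$ to $a'$ acts by $S_{aa'}$.
\end{defn}

This is the definition in \cite[Section 4]{typeA}. There $d$ is called $d_{APS}$, after \cite{APS}, and the crossings contributing to $X_C$ form the set called \textsc{dec}.

\begin{lemma}\label{lem:entries}
The component $M_u\to M_v$ of $\partial$ is $d$ if $u=v$, is the action of the left edge $u\to v$ if there is one, and is zero otherwise.
\end{lemma}

\begin{proof}
Changes of type (1) do not affect $u$. For types (2) and (3), use \eqref{eq:frob} with $z$ the decoration of the circle $C$ containing $\alpha$. The terms that keep $z$ were assigned to $d$. Those that replace $z$ by $xz$ were assigned to $X_\alpha$; they vanish in $\partial$ if $\sigma(C)=-$, and otherwise end at the target of $\eL_C$. A change of type (4) is a surgery on a bridge $\gamma$ of $a$. Khovanov's map then acts on $\sigma$ alone, and its terms are by definition the targets of the edges $\eL_\gamma$.
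\end{proof}

\begin{prop}\label{prop:module}
$\leftComplex{T}$ is a differential bigraded right $\B$-module. That is, the action respects the bigrading and the relations, $d$ has bidegree $(1,0)$, $d^2=0$, and
\begin{equation}\label{eq:leibniz}
d(\xi p)=(-1)^{|p|}(d\xi)p+\xi\,d_\Gamma(p).
\end{equation}
\end{prop}

\begin{proof}
The quantum grading in \eqref{eq:grading} is Khovanov's minus $\iota/2$. Hence a component of $\partial$ lowering $\iota$ by $k$ has bidegree $(1,k/2)$. A right edge changes only the term $\iota/2$, so it too acts with the correct bidegree.

By Lemma \ref{lem:entries}, the diagonal entries of $\partial^2=0$ say that $d^2=0$. For $u\ne w$ and $\xi\in M_u$, the entry from $M_u$ to $M_w$ says that
\begin{align}
d(\xi e)+(d\xi)e+\xi\Sigma_{uw}&=0&&\text{if there is a left edge }e\colon u\to w,\label{eq:edge}\\
\xi\Sigma_{uw}&=0&&\text{if there is none.}\label{eq:noedge}
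\end{align}
In view of \eqref{eq:dGamma}, equation \eqref{eq:edge} is \eqref{eq:leibniz} for a left edge. For a right edge, \eqref{eq:leibniz} says that $d$ commutes with the identity of $Q_a$. The rule extends to all paths by the Leibniz rule for $d_\Gamma$.

It remains to check the relations. When the right edges are replaced by identities, the two sides of each of (R1)--(R3) become identical. Relation (R4) becomes $X_C=X_{C_1}+X_{C_2}$, which holds because the left arcs of $C$ are those of $C_1$ together with those of $C_2$. Relations (L1) and (L2) are cases of \eqref{eq:noedge}, by Lemma \ref{lem:routes} and because no edge lowers $\iota$ by more than $2$.

By the same lemma, a relation (L3) acts by $\sum_{a'}S_{a'a''}S_{aa'}$, summed over all routes from $a$ to $a''$. This operator does not involve $b$ or the decorations, so we may choose them. Let $\bar a$ be the reflection of $a$, and let $u$ and $w$ be $a\cup\bar a$ and $a''\cup\bar a$ with every circle decorated $+$. Only $a$ forms $n$ circles with $\bar a$, and no matching forms more, so both surgeries on any route are merges. Each route thus carries exactly one path from $u$ to $w$, and no edge joins $u$ to $w$. Our operator is therefore the action of $\Sigma_{uw}$, which is zero by \eqref{eq:noedge}.
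\end{proof}

\section{Submodules, quotients and Reidemeister invariance}\label{sec:invariance}

\subsection{Recognizing submodules}
On any differential $\B$-module put $\partial\xi=d\xi+\sum_{e}\xi e$, the sum being over the left edges. For $\leftComplex{T}$ this agrees with our earlier $\partial$, by Lemma \ref{lem:entries}. Call a bigraded subgroup \emph{admissible} if the idempotents and right edges preserve it. Call a homogeneous map admissible if it commutes with them.

\begin{lemma}\label{lem:sub}
\begin{enumerate}
\item An admissible subgroup preserved by $\partial$ is a differential submodule. An admissible map of bidegree $(0,0)$ which commutes with $\partial$ is a map of differential modules.
\item Let a differential module be a direct sum $P\oplus P'$ of admissible subgroups, with $\partial P'\subset P'$. If the component $P\to P'$ of $\partial$ is an admissible isomorphism, then the module is acyclic for $d$.
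\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi=\xi I_u$. Then $d\xi=(\partial\xi)I_u$. For a left edge $e\colon u\to v$ we have $\xi e=(\partial\xi)I_v$, since no other left edge has these ends. This gives (1). In (2) the isomorphism commutes with the idempotents, so it is also the component $P\to P'$ of $d$. The complex is thus the cone of an isomorphism.
\end{proof}

We write $[P\to P']$ for an acyclic module as in (2).

\subsection{Invariance}

\begin{thm}\label{thm:main}
\begin{enumerate}
\item Different orderings of the crossings of $T$ give isomorphic modules $\leftComplex{T}$.
\item If $T$ and $T'$ are diagrams of the same oriented inside tangle, then $\leftComplex{T}$ and $\leftComplex{T'}$ are joined by a zigzag of quasi-isomorphisms of differential bigraded $\B$-modules, all free of finite rank over $\Z$. They are homotopy equivalent as strictly unital $A_\infty$ modules.
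\end{enumerate}
\end{thm}

\begin{proof}
If two crossings $c,c'$ that are adjacent in the ordering are exchanged, multiplying each state by $(-1)^{\rho(c)\rho(c')}$ intertwines the two versions of $\partial$. This map is admissible, so Lemma \ref{lem:sub} gives (1).

The last sentence of (2) follows from the first by Proposition \ref{prop:qi} in the appendix. Planar isotopy does not change the module, so it remains to consider a Reidemeister move in a disc. Order the crossings in the disc first, and let $M=\leftComplex{T}$. For a word $r$ in $0$ and $1$, let $M_r$ be spanned by the states which resolve these crossings by $r$. If $r$ produces a circle $O$ inside the disc, write $M_r=M_r^+\oplus M_r^-$ according to its decoration. All these summands are admissible.

Suppose two of the summands have isotopic arcs in the disc, and that $O$ is absent or has a fixed decoration in each. We identify them by keeping $b$, the resolution outside the disc, and the decorations of all circles other than $O$. This identification is admissible. The part of $\partial$ coming from crossings outside the disc preserves each summand and commutes with the identifications, since those crossings do not touch $O$ and their signs do not involve $r$. Only the crossings in the disc need attention, and for them \eqref{eq:frob} gives:
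\begin{quote}
$(*)$ Merging $O$, restricted to $M_r^+$, is the identification up to sign. So is splitting off $O$, followed by the projection to $M_r^-$.
\end{quote}
Each claim below that a subgroup is a submodule, or that a module is acyclic, is an application of Lemma \ref{lem:sub} and $(*)$.

\medskip
\noindent{\em (a) First move.} Let $T'$ be $T$ with a kink removed. If the crossing is positive, $O$ lies in the $0$-resolution. Then $[M_0^+\to M_1]$ is an acyclic submodule, with quotient $M_0^-\cong\leftComplex{T'}$. If the crossing is negative, $O$ lies in the $1$-resolution. Then $M_1^+\cong\leftComplex{T'}$ is a submodule, with acyclic quotient $[M_0\to M_1^-]$. By \eqref{eq:grading}, the two isomorphisms shift the bidegree by $(0,-1+1)$ and $(1-1,1+1-2)$, that is, by zero.

\medskip
\noindent{\em (b) Second move.} Let $T'$ be $T$ with the two crossings removed, and number them so that $O$ lies in the resolution $01$. Then $[M_{01}^+\to M_{11}]$ is an acyclic submodule. In the quotient, $M_{10}\cong\leftComplex{T'}$ is a submodule, with acyclic quotient $[M_{00}\to M_{01}^-]$. The two crossings have opposite signs, so the shift is $(1-1,1+1-2)=(0,0)$.

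\medskip
\noindent{\em (c) Third move.} On three strands, let $\tau_i$ be the crossing of strands $i$ and $i+1$ whose $0$-smoothing is the identity and whose $1$-smoothing is the cap and cup $U_i$. Given the second move, it is enough to compare $\tau_1\tau_2\tau_1$ with $\tau_2\tau_1\tau_2$, with arbitrary orientations. Let $T$ contain $\tau_i\tau_j\tau_i$, where $\{i,j\}=\{1,2\}$. Its resolutions are
$$
\begin{array}{c|ccc|ccc|c}
000&100&010&001&110&101&011&111\\ \hline
\mathrm{id}&U_i&U_j&U_i&U_iU_j&U_i\sqcup O&U_jU_i&U_i
\end{array}
$$
Divide by the acyclic submodule $[M_{101}^+\to M_{111}]$. Let $E$ be the diagonal in $M_{100}\oplus M_{001}$, under our identification of these two summands. It is admissible. The maps from $M_{000}$ to $M_{100}$ and $M_{001}$ are the same saddle with the same sign, so together they land in $E$. By $(*)$ the maps from $M_{100}$ and $M_{001}$ to $M_{101}^-$ are the identifications, and their signs are opposite, so they cancel on $E$. Hence
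$$Z=M_{000}\oplus E\oplus M_{010}\oplus M_{110}\oplus M_{011}$$
is a submodule of the quotient. Dividing by it leaves the acyclic module
$$[(M_{100}\oplus M_{001})/E\to M_{101}^-].$$

The five summands of $Z$ correspond to $\mathrm{id},U_1,U_2,U_1U_2,U_2U_1$, and the maps between them are saddles. Apart from the common factor contributed by the crossings outside the disc, their signs are
$$
\mathrm{id}\xrightarrow{\ +\ }U_k,\qquad U_k\xrightarrow{\ +\ }U_kU_l,\qquad U_k\xrightarrow{\ -\ }U_lU_k\qquad(\{k,l\}=\{1,2\}).
$$
Indeed, $100\to110$ and $010\to011$ are positive, while $001\to011$ and $010\to110$ are negative. This description is the same for $i=1$ and $i=2$, and so are $n_+$ and $n_-$. By Lemma \ref{lem:sub}, the two sides of the move give isomorphic modules $Z$.

Every module used in (a), (b) and (c) is visibly free of finite rank over $\Z$.
\end{proof}

\section{Gluing to an outside tangle}\label{sec:pairing}

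\noindent Let $T_1$ be an inside diagram and $T_2$ an outside diagram on the same $2n$ points. Applied in the right half-plane, Section \ref{sec:states} gives groups $Q'_b$ and operators $d',X',S'$ for $T_2$. Put $N_u=Q'_b$ for $u=(a,b,\sigma)$, bigraded by \eqref{eq:grading}, and $\rightComplex{T_2}=\bigoplus_uN_u$. For an edge $e\colon u\to v$, let $e_*\colon N_u\to N_v$ be the corresponding $X'_C$ or $S'_{bb'}$ if $e$ is a right edge, and the identity of $Q'_b$ if $e$ is a left edge. The type $D$ structure of \cite{typeD} is given on $y\in N_u$ by
$$
\delta y=I_u\otimes d'y+\sum_{e\text{ right}}e\otimes e_*y+(-1)^{|y|}\sum_{e\text{ left}}e\otimes e_*y ,
$$
where the sums run over the edges leaving $u$.

\begin{defn}
$\leftComplex{T_1}\boxtimes\rightComplex{T_2}$ is the bigraded group $\leftComplex{T_1}\otimes_\II\rightComplex{T_2}$ with the map
$$\partial^\boxtimes(\xi\otimes y)=(-1)^{|y|}d\xi\otimes y+(m_2\otimes1)(\xi\otimes\delta y),$$
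where $m_2$ is the action of $\B$.
\end{defn}

Let $\complex{T_1\cup T_2}$ be the Khovanov complex, with its grading shifts computed from $n_\pm(T_1)+n_\pm(T_2)$. As in \cite{typeA}, the orientations of the two tangles need not match.

\begin{prop}\label{prop:pairing}
$\leftComplex{T_1}\boxtimes\rightComplex{T_2}\cong\complex{T_1\cup T_2}$ as bigraded complexes.
\end{prop}

\begin{proof}
The underlying group is $\bigoplus_{(a,b,\sigma)}Q_a\otimes Q'_b$. A basis element consists of resolutions $\rho_1,\rho_2$ of the two diagrams and decorations of the circles to the left of the axis, meeting the axis, and to its right. This is a Khovanov generator. The bigradings agree, since the two terms $\iota/2$ add up to $\iota$. Right edges act by identities on the first factor, so
$$
\partial^\boxtimes(\xi\otimes y)=(-1)^{|y|}\Big(d\xi\otimes y+\sum_{e\text{ left}}\xi e\otimes y\Big)+\Big(\xi\otimes d'y+\sum_{e\text{ right}}\xi\otimes e_*y\Big),
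$$
where the term of an edge lies in the summand of its target. By Lemma \ref{lem:entries} and its reflection, the two brackets are the sums $\partial_1$ and $\partial_2$ of Khovanov's maps at the crossings of $T_1$ and of $T_2$, each signed by its own ordering. With the crossings of $T_1$ ordered first, Khovanov's differential is $(-1)^{h(\rho_2)}\partial_1+\partial_2$. Since $|y|=h(\rho_2)-n_-(T_2)$, multiplying each generator by $(-1)^{n_-(T_2)h(\rho_1)}$ gives the isomorphism.
\end{proof}

If the parity of $h(\rho_2)$ is used in place of $|y|$ in both $\delta$ and $\partial^\boxtimes$, as in the pairing argument of \cite{typeA}, the last step is unnecessary.

\begin{cor}\label{cor:pairing}
Let $M$ be an $A_\infty$ module homotopy equivalent to $\leftComplex{T_1}$, and let $N$ be a type $D$ structure homotopy equivalent to $\rightComplex{T_2}$. Then $M\boxtimes N\simeq\complex{T_1\cup T_2}$.
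\end{cor}

\begin{proof}
The two parts of Proposition \ref{prop:box} give $M\boxtimes N\simeq\leftComplex{T_1}\boxtimes N\simeq\leftComplex{T_1}\boxtimes\rightComplex{T_2}$. Now apply Proposition \ref{prop:pairing}.
\end{proof}

\appendix
\section{The bar construction and signs}

\subsection{$A_\infty$ modules}
Unmarked tensor products are over $\II$. Write $\mu_1=d_\Gamma$, and $\mu_2$ for the product. We have $\B=\II\oplus\B_+$, where $\B_+$ is the differential ideal spanned by the paths of positive length. Let $W$ be $\B_+$ with the homological grading lowered by one, and let $\omega\colon W\to\B_+$ be the identity, a map of degree $1$. The reduced bar construction is $\CC=\bigoplus_{k\geq0}W^{\otimes k}$, with the deconcatenation coproduct $\nabla$ and the coderivation $\beta$ whose components satisfy $\omega\beta_j=-\mu_j\omega^{\otimes j}$ for $j=1,2$. The sum is finite, because $W^{\otimes k}=0$ for $k>2n$.

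We use the bar form of the definitions \cite{Kel}. A strictly unital $A_\infty$ module is a bigraded right $\II$-module $M$ with a differential $D_M$ making $M\otimes\CC$ a differential $\CC$-comodule. The component $M\otimes W^{\otimes k}\to M$ of $D_M$ is $m_{k+1}(1\otimes\omega^{\otimes k})$. The $m_k$ extend to $\B$ by letting $m_2(\xi\otimes1)=\xi$, and letting the higher $m_k$ vanish when an input is $1$. Let $\Mor(P,M)$ be the complex of comodule maps $P\otimes\CC\to M\otimes\CC$ of quantum degree zero. Morphisms are its cycles of degree $0$, and they are homotopic when they differ by a boundary. Written in components, with our sign rule, these are the formulas in \cite[Section 5]{typeA}.

\begin{prop}\label{prop:qi}
Let $f\colon M\to M'$ be a quasi-isomorphism of differential bigraded $\B$-modules which are free of finite rank over $\Z$. Then $f$ is a homotopy equivalence of strictly unital $A_\infty$ modules.
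\end{prop}

\begin{proof}
At each idempotent and quantum degree, $f$ is a quasi-isomorphism of bounded complexes of free abelian groups. It is therefore an $\II$-linear chain homotopy equivalence. A comodule map to $M\otimes\CC$ is determined by its projection to $M$, which is arbitrary, so for any $P$
$$\Mor(P,M)=\bigoplus_{k=0}^{2n}\Hom_\II(P\otimes W^{\otimes k},M).$$
The differential does not decrease $k$, and the part preserving $k$ is the usual differential on maps between two complexes. Composition with $f$ preserves $k$, and it is a homotopy equivalence on each quotient of this finite filtration. Hence $f_*\colon\Mor(P,M)\to\Mor(P,M')$ is a quasi-isomorphism. Taking $P=M'$ gives a morphism $g$ with $fg\simeq1$. Then $fgf\simeq f$, and taking $P=M$ gives $gf\simeq1$.
\end{proof}

\subsection{Type $D$ structures and pairing}
A type $D$ structure is a bigraded left $\II$-module $N$ with a map $\delta\colon N\to\B\otimes N$ of bidegree $(1,0)$ such that
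\begin{equation}\label{eq:typeD}
(\mu_2\otimes1)(1\otimes\delta)\delta+(\mu_1\otimes1)\delta=0 .
\end{equation}
Equivalently, $\mu_1\otimes1+(\mu_2\otimes1)(1\otimes\delta)$ is a differential on the left module $\B\otimes N$. Morphisms and homotopies of type $D$ structures are the $\B$-linear chain maps and homotopies between these modules. Let $\delta^{(k)}\colon N\to\B^{\otimes k}\otimes N$ be the $k$-th iterate of $\delta$. Then $M\boxtimes N$ is $M\otimes N$ with
$$\partial^\boxtimes=\sum_{k\ge0}(m_{k+1}\otimes1)(1\otimes\delta^{(k)}).$$

\begin{prop}\label{prop:box}
\begin{enumerate}
\item $M\boxtimes N$ is a complex, and a homotopy equivalence of $A_\infty$ modules $M\simeq M'$ induces $M\boxtimes N\simeq M'\boxtimes N$.
\item If $M$ is a differential module, a homotopy equivalence of type $D$ structures $N\simeq N'$ induces $M\boxtimes N\simeq M\boxtimes N'$.
\end{enumerate}
\end{prop}

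\begin{proof}
For (2), the formulas for the differentials show that $M\boxtimes N=M\otimes_\B(\B\otimes N)$, and $M\otimes_\B-$ preserves $\B$-linear homotopy equivalences.

For (1), write $\delta y=1\otimes\delta_0y+(\omega\otimes1)\theta y$, where $\theta\colon N\to W\otimes N$ has degree $0$. The parts of \eqref{eq:typeD} in $\II\otimes N$ and $\B_+\otimes N$ are
$$\delta_0^2=0,\qquad \theta\delta_0-(1\otimes\delta_0)\theta=(\beta_1\otimes1)\theta+(\beta_2\otimes1)\theta^{(2)}.$$
Put $\Theta=\sum_{k\ge0}\theta^{(k)}\colon N\to\CC\otimes N$. Moving $\delta_0$ past one $\theta$ at a time gives $\Theta\delta_0=(\beta\otimes1+1\otimes\delta_0)\Theta$, so $\Theta$ is a chain map. Consequently
$$K(M)=\ker(1\otimes\nabla\otimes1-1\otimes1\otimes\Theta)\subset M\otimes\CC\otimes N$$
is a subcomplex for $D_M\otimes1+1\otimes\delta_0$. For a comodule map $F$ of any degree, $F\otimes1$ preserves these kernels. Thus $K$ preserves identities, compositions and homotopies.

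The map $1\otimes\Theta\colon M\otimes N\to K(M)$ is an isomorphism of groups. It lands in $K(M)$ because $(\nabla\otimes1)\Theta=(1\otimes\Theta)\Theta$. Applying the counit to the first factor $\CC$ in the equation defining $K(M)$ shows that the projection to $M\otimes N$ is its inverse. Under this isomorphism the differential of $K(M)$ becomes
$$1\otimes\delta_0+\sum_{k\geq0}(m_{k+1}\otimes1)(1\otimes\omega^{\otimes k}\otimes1)(1\otimes\theta^{(k)}),$$
which is $\partial^\boxtimes$ by strict unitality.
\end{proof}

\noindent{\bf Note:} Roberts assumes that type $D$ structures are bounded, meaning that $\delta^{(k)}=0$ for large $k$. Under that assumption, strict unitality can be dropped from part (1), and hence from Corollary \ref{cor:pairing}. The proof is the same, with $\B$ in place of $\B_+$ and $\delta_0=0$.

\begin{thebibliography}{99}

\bibitem{APS} M. Asaeda, J. Przytycki, A. Sikora, {\em Categorification of the skein module of tangles}. Primes and knots, Contemp. Math. 416:1--8 (2006).

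\bibitem{Bar1} D. Bar-Natan, {\em On Khovanov's categorification of the Jones polynomial}. Algebr. Geom. Topol. 2:337--370 (2002).

\bibitem{Bar3} D. Bar-Natan, {\em Fast Khovanov homology computations}. J. Knot Theory Ramifications 16:243--255 (2007).

\bibitem{Kel} B. Keller, {\em Introduction to $A$-infinity algebras and modules}. Homology Homotopy Appl. 3(1):1--35 (2001).

\bibitem{Khov} M. Khovanov, {\em A categorification of the Jones polynomial}. Duke Math. J. 101:359--426 (2000).

\bibitem{Khta} M. Khovanov, {\em A functor-valued invariant of tangles}. Algebr. Geom. Topol. 2:665--741 (2002).

\bibitem{LOT} R. Lipshitz, P. Ozsv\'ath, D. Thurston, {\em Bordered Heegaard Floer homology}. Mem. Amer. Math. Soc. 254, no. 1216 (2018).

\bibitem{LS} R. Lipshitz, S. Sarkar, {\em A Khovanov stable homotopy type}. J. Amer. Math. Soc. 27:983--1042 (2014).

\bibitem{Man} A. Manion, {\em On bordered theories for Khovanov homology}. Algebr. Geom. Topol. 17:1557--1674 (2017). arXiv:1509.07174.

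\bibitem{typeD} L. P. Roberts, {\em A type $D$ structure in Khovanov homology}. Adv. Math. 293:81--145 (2016). arXiv:1304.0463.

\bibitem{typeA} L. P. Roberts, {\em A type $A$ structure in Khovanov homology}. Algebr. Geom. Topol. 16:3653--3719 (2016). Section numbers refer to arXiv:1304.0465.

\end{thebibliography}
\end{document}
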